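# The Local Hamiltonian Problem Is Hard on Every Connected Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which interaction graphs make the local Hamiltonian problem tractable. For qutrits, we prove that it is QMA-complete on every efficiently constructible family of connected graphs. This includes the star, that is, one spin-1 particle coupled to a bath of mutually non-interacting spin-1 particles. For qubits, the same holds on every such family with polynomially large vertex cover number, which includes trees of depth two. We also show that the weighted local Hamiltonian problem, parameterized by the particle number, is as hard on any connected graph as it is in general. In particular, it is not fixed-parameter quantum tractable on a line unless the quantum exponential time hypothesis is false.

## 1 Introduction

Classical constraint problems become easy when their constraint graphs are simple. Dynamic programming solves them on graphs of bounded treewidth, and the same parameter controls the simulation of quantum circuits [MS08]. It is natural to look for a graph parameter that plays this role for ground energies.

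Bremner, Ji, Li, Mathieson and Morales [BJL+22] studied the local Hamiltonian problem on states of Hamming weight $k$. They placed it in QW[1] and showed that a fixed-parameter quantum tractable (FPQT) algorithm for it would refute their quantum exponential time hypothesis (QETH). They raised two questions about geometry:

1. Does some parameter of the interaction graph make the local Hamiltonian problem tractable?
2. Does the weighted problem become tractable on lattices or other regular graphs?

Work on the first question has concentrated on lattices. The problem is QMA-complete on the square lattice of qubits [OT08] and on a line of qudits [AGIK09, HNN13]. Gharibian, Karaiskos and Rudolph [GKR26] recently proved it QMA-complete on a line of qubits. These results rule out treewidth and pathwidth. They leave untouched the graphs without long paths, which are the graphs of bounded treedepth.

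The simplest such graph is the star, whose Hamiltonians are known as central spin models. There are good reasons to expect it to be easy:

- All communication between its leaves passes through one particle of constant dimension.
- Monogamy of entanglement favors product states at high degree [BH16], and the star admits a classical approximation scheme [BBT09].
- Its Heisenberg version is integrable [Gau76].
- If the bath consists of free fermions, the ground energy can be computed to inverse-polynomial precision in classical polynomial time [JJP+26, ABC+26], improving on the quasi-polynomial algorithm of [BG17].

We show that the star is nevertheless QMA-complete, and that the construction extends to arbitrary connected graphs. For local dimension at least three this answers the first question. A second construction answers the other.

### 1.1 Summary of Main Results

**Theorem 1.1** (Informal version of Theorem 3.1). *The local Hamiltonian problem for qutrits is QMA-complete on every efficiently constructible family of connected graphs. For qubits, it is QMA-complete on every such family whose vertex cover number is polynomially large.*

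Thus the qutrit problem is hard at vertex cover number 1. The qubit problem is hard on the star with each edge subdivided once, which has treedepth 3. It is also hard on complete binary trees. We obtain a dichotomy by interaction graph, complementing the classification by interaction type in [CM16].

**Theorem 1.2** (Informal version of Corollary 3.1). *Fix a local dimension $d\ge3$ and a class of graphs closed under induced subgraphs. The local Hamiltonian problem on this class is in P if the connected components have bounded size, and is QMA-complete otherwise.*

For qubits our classification is incomplete. We do not settle graphs of small vertex cover number, such as the star of qubits.

Fixing the particle number does not make geometry useful either.

**Theorem 1.3** (Informal version of Theorem 4.1). *Weight-$k$ $\ell$-Local Hamiltonian reduces to its restriction to any sufficiently large connected graph, with a constant number of qubits per vertex and weight $k+O(1)$.*

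The classical version of this restricted problem, with diagonal terms, is solvable in polynomial time on every tree.

### 1.2 Proof Techniques

A mediator gadget [KKR06, OT08] uses one extra qubit to produce one interaction. A star has only one mediator. At second order it produces a *low-rank ferromagnet*: local terms minus the squares of a constant number of collective operators. We must recover polynomially many independent couplings from these few.

The first observation is that a low-rank ferromagnet contains a clock. If vectors $w_1,\dots,w_T$ have positive pairwise inner products, then suitable local fields minus $\lVert\sum_t w_t\hat n_t\rVert^2$ vanish exactly on the strings $1^t0^{T-t}$. These are the states of Kitaev's unary clock [KSV02], obtained with no edge between clock qubits. At time $t$ the collective operators take the value $w_1+\dots+w_t$. One coordinate of the $w_t$ keeps the inner products positive. The other coordinates are unconstrained, so the clock can broadcast an arbitrary sequence of signals.

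Next, we build leaves that store a qubit and react to a particular signal. The clock can then apply a programmed sequence of one-qubit fields to the data. The clock's own second-order response to these fields generates arbitrary $XX$ and $ZZ$ couplings.

Finally, a connected set of vertices, coupled ferromagnetically, can act as the center of a star. Every large connected graph contains either such a set with many neighbors or a long path. For the path we invoke [GKR26]. That work also uses ferromagnetic blocks and spanning families of compressed operators, on blocks of constant size.

The unary clock has large Hamming weight, so the weighted problem needs a different construction. There we use $\ell+1$ particles as pointers. A low-rank interaction forces them to point to a term and to the qubits on which it acts.

### 1.3 Organization

Section 2 gives the definitions and the perturbation lemma. Section 3 proves QMA-completeness. Section 4 treats the weighted problem, and Section 5 discusses what remains open.

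## 2 Background and Notation

We write $\lambda(H)$ for the smallest eigenvalue of $H$. For a Hamiltonian on qubits, $\lambda_k(H)$ is the minimum energy of a state supported on strings of Hamming weight $k$. The vertex cover number of a graph $G$ is $\tau(G)$.

A Hamiltonian is *on* $G$ if it has one particle per vertex and each term acts on a vertex or an edge. Terms may be zero.

**Definition 2.1** (Local Hamiltonian on a graph class $\mathcal G$).

- *Instance:* A graph $G\in\mathcal G$, a Hamiltonian $H$ on $G$ with $d$-dimensional particles and terms of norm at most 1, and thresholds with $b-a\ge1/\mathrm{poly}(|V(G)|)$.
- *Yes:* $\lambda(H)\le a$.
- *No:* $\lambda(H)\ge b$.

This problem is in QMA [KSV02]. In its *weighted* version, each particle consists of $q$ qubits, $\lambda$ is replaced by $\lambda_k$, and $k$ is the parameter. Weight-$k$ $\ell$-Local Hamiltonian [BJL+22] is the same problem with no graph, where each term acts on at most $\ell$ qubits.

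**Definition 2.2.** A class $\mathcal G$ is *large* if a polynomial-time algorithm, given $1^m$, outputs a member of $\mathcal G$ with a component of at least $m$ vertices. It is *wide* if this component can be taken to have vertex cover number at least $m$.

We use two known hardness results, both at inverse-polynomial precision.

**Theorem 2.1** ([BL08]). *The local Hamiltonian problem is QMA-complete for* ZZXX Hamiltonians*, the real linear combinations of the operators $X_i$, $Z_i$, $X_iX_j$ and $Z_iZ_j$.*

**Theorem 2.2** ([GKR26]). *The local Hamiltonian problem is QMA-complete for nearest-neighbor Hamiltonians on a path of qubits.*

The *size* of a Hamiltonian is its description length plus the sum of the norms of its terms. One family *reduces* to another if, given $H$ in the first and $\varepsilon>0$, we can compute $H'$ in the second with $|\lambda(H')-\lambda(H)|\le\varepsilon$. The running time and the size of $H'$ must be polynomial in $1/\varepsilon$ and the size of $H$.

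We compose only a constant number of reductions, and rescale at the end to make all terms have norm at most 1. Irrational parameters are rounded at the end of each reduction.

The following lemma is a ground-energy form of standard first- and second-order reductions [KKR06, BH17]. We write $H_0^+$ for the pseudoinverse. The *gap* of $H_0\succeq0$ is its smallest nonzero eigenvalue.

**Lemma 2.1.** *Let $H_0\succeq0$ have a nonzero kernel with projector $P$, and gap at least $\gamma\in(0,1]$. Let $V_0,V_1$ be Hermitian of norm at most $\Lambda$, where $\Lambda\ge1$, and suppose $PV_1P=0$. On $\ker H_0$, define*
$$H_{\rm eff}=P\,(V_0-V_1H_0^+V_1)\,P .$$
*Then for $\Delta\ge4\Lambda/\gamma$,*
$$\bigl|\lambda(\Delta^2H_0+\Delta V_1+V_0)-\lambda(H_{\rm eff})\bigr|\le \frac{36\Lambda^3}{\gamma^2\Delta}.$$

*Proof.* Replacing $(H_0,V_1,\Delta,\Lambda)$ by $(H_0/\gamma,V_1/\sqrt\gamma,\Delta\sqrt\gamma,\Lambda/\sqrt\gamma)$, we may assume $\gamma=1$. Put $H=\Delta^2H_0+\Delta V_1+V_0$.

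Let $\psi=x+y$, where $x\in\ker H_0$, $y\perp\ker H_0$, $\|x\|\le1$ and $\|y\|\le4\Lambda/\Delta$. Completing the square gives
$$\langle\psi|H|\psi\rangle=\langle x|H_{\rm eff}|x\rangle+\bigl\|H_0^{1/2}(\Delta y+H_0^+V_1x)\bigr\|^2+\rho,$$
where $\rho=\Delta\langle y|V_1|y\rangle+2\,\mathrm{Re}\langle y|V_0|x\rangle+\langle y|V_0|y\rangle$ and $|\rho|\le28\Lambda^3/\Delta$.

For the upper bound, let $x$ be a ground state of $H_{\rm eff}$ and take $y=-H_0^+V_1x/\Delta$. For the lower bound, let $\psi$ be a ground state of $H$. Since $\lambda(H)\le\Lambda$, we have $\Delta^2\|y\|^2\le2\Lambda+3\Delta\Lambda\|y\|$, so $\|y\|\le4\Lambda/\Delta$. In both cases normalization costs at most $\|H_{\rm eff}\|\,\|y\|^2\le8\Lambda^3/\Delta$. ∎

When $V_1=0$ we call $H_{\rm eff}$ the *compression* of $V_0$. Whenever we apply the lemma, $\Lambda$ and $1/\gamma$ are polynomially bounded, and $\Delta$ is a sufficiently large polynomial chosen last.

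We need two further facts.

*Padding.* We may restrict each particle to a subspace. Extend all terms by zero, and penalize the complement of each subspace by more than twice the total norm of the terms. The penalties commute with the terms, so the ground energy is unchanged. If the subspaces are spanned by computational basis states, this holds in every weight sector that contains an allowed state.

*Gap of a Laplacian.* Give the $N$ vertices of a connected graph masses $p_v>0$ with total $S$. If $\sum_vp_vg_v=0$, then $|g_u|\le\max_v|g_u-g_v|$ for every $u$. Cauchy–Schwarz along a path gives
$$\sum_vp_v|g_v|^2\le SN\sum_{uv\in E}|g_u-g_v|^2. \tag{1}$$
In particular, the graph Laplacian has gap at least $N^{-2}$.

## 3 Local Hamiltonian Is QMA-Complete on Every Connected Graph

**Theorem 3.1.** *Fix $d\ge2$ and a promise problem in QMA. There are a polynomial $R$ and a polynomial-time algorithm with the following property. Its input is an instance $x$ and a connected graph $G$ such that*
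$$|V(G)|\ge R(|x|)^2\ \text{ if } d\ge3,\qquad \tau(G)\ge R(|x|)^2\ \text{ if } d=2 .$$
*Its output is a local Hamiltonian instance on $G$, of local dimension $d$ and with $b-a\ge1/\mathrm{poly}(|x|)$, that has the same answer as $x$.*

*Hence the problem is QMA-complete on every large class for $d\ge3$, and on every wide class for $d=2$.*

The proof is the chain of reductions
$$\text{ZZXX}\ \to\ \text{walk}\ \to\ \text{broadcast}\ \to\ \text{low-rank ferromagnet}\ \to\ \text{Hamiltonian on } G .$$
Sections 3.1 to 3.4 give one step each.

### 3.1 Walk Hamiltonians

Let $\mathcal L$ be the real span of $X_1,Z_1,\dots,X_n,Z_n$. We use two lists $D_0,\dots,D_{2n}$ of elements of $\mathcal L$. The *qubit list* is
$$D_\sigma=\sum_{i:\,2i-1<\sigma}Z_i-\sum_{i:\,2i-1>\sigma}Z_i+\sum_{i:\,2i-1=\sigma}X_i .$$
The *qutrit list* is
$$D_0=0,\qquad D_{2i-1}=-X_i,\qquad D_{2i}=-Z_i/2 .$$

For the qubit list, $2Z_i=D_{2i}-D_{2i-2}$ and $2X_i=2D_{2i-1}-D_{2i}-D_{2i-2}$. So for either list, every $L\in\mathcal L$ can be written as $\sum_\sigma c_\sigma D_\sigma$ with $\sum_\sigma c_\sigma=0$. The coefficients are efficiently computable and polynomially bounded.

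**Definition 3.1.** A *walk Hamiltonian* acts on $\mathbb C^{T+1}\otimes(\mathbb C^2)^{\otimes n}$ and has the form
$$K\otimes I+\mu\sum_{t=0}^T|t\rangle\langle t|\otimes D_{\sigma(t)}+I\otimes L .$$
Here $K$ is real symmetric tridiagonal, $\mu>0$ and $L\in\mathcal L$. The *addresses* $\sigma(t)$ satisfy $\sigma(0)=0$ and $|\sigma(t+1)-\sigma(t)|\le1$.

**Lemma 3.1.** *For either list, ZZXX Hamiltonians reduce to walk Hamiltonians.*

*Proof.* For $i\ne j$ we have
$$JZ_iZ_j=|J|-\tfrac{|J|}2\bigl(Z_i-\mathrm{sgn}(J)Z_j\bigr)^2,$$
and likewise for $X_iX_j$. Up to a constant, which we absorb into $K$, the target is therefore $L_0-\sum_{m=1}^ML_m^2$ with all $L_m\in\mathcal L$.

Let $\bar D$ be the average of the list and put $\tilde D_\sigma=D_\sigma-\bar D$. Define $B_0=B_{M+1}=0$ and $B_m=L_m$ for $1\le m\le M$. For $m=1,\dots,M+1$, write
$$B_m-B_{m-1}=\sum_\sigma c_{m,\sigma}\tilde D_\sigma .$$
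Since $\sum_\sigma\tilde D_\sigma=0$, we can shift all coefficients by a common constant and assume $c_{m,\sigma}\ge1$.

Divide the times $0,\dots,T$ into $M+1$ consecutive blocks of length $2n+1$. The address runs from $0$ up to $2n$ in odd blocks, and from $2n$ down to $0$ in even blocks. Give a time $t$ in block $m$ the mass $p_t=c_{m,\sigma(t)}$. Put
$$S=\sum_tp_t,\qquad A_t=\sum_{s\le t}p_s\tilde D_{\sigma(s)} .$$
Then $A_t=L_m$ at the last time of each block $m\le M$, and $A_T=0$.

For $0\le t<T$ let $|e_t\rangle=p_t^{-1/2}|t\rangle-p_{t+1}^{-1/2}|t+1\rangle$, and set
$$K_0=\sum_{t<T}\kappa_t|e_t\rangle\langle e_t| .$$
We take $\kappa_t=1/S$ at the last time of each block $m\le M$, and $\kappa_t=\kappa\ge1$ at all other times. The kernel of $K_0$ is spanned by $|\pi\rangle=\sum_t\sqrt{p_t/S}\,|t\rangle$. By (1), its gap is at least $1/(S^2(T+1))$.

Apply Lemma 2.1 with
$$H_0=K_0\otimes I,\qquad V_1=\sum_t|t\rangle\langle t|\otimes\tilde D_{\sigma(t)},\qquad V_0=I\otimes L_0 .$$
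Summation by parts gives
$$V_1\bigl(|\pi\rangle\otimes\psi\bigr)=S^{-1/2}\sum_{t<T}|e_t\rangle\otimes A_t\psi .$$
Each $e_t$ is orthogonal to $\pi$, so $PV_1P=0$. The $e_t$ are linearly independent, so $\langle e_s|K_0^+|e_t\rangle=\delta_{st}/\kappa_t$. Hence
$$H_{\rm eff}=L_0-\sum_{t<T}\frac{A_t^2}{S\kappa_t}.$$
This is within $\sum_t\|A_t\|^2/(S\kappa)$ of the target, so a polynomially large $\kappa$ suffices. Finally, $\Delta^2H_0+\Delta V_1+V_0$ is a walk Hamiltonian with $\mu=\Delta$ and $L=L_0-\Delta\bar D$. ∎

### 3.2 Broadcast Hamiltonians

A walk Hamiltonian couples the clock to many different operators. We now replace these by a constant number of collective ones.

A *unit* is a single particle or a pair of qubits. One particle of each unit is its *port*.

**Definition 3.2.** A *broadcast Hamiltonian with $s$ signals* acts on $\mathbb C^{T+1}$ and a collection of units, and has the form
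$$K\otimes I+I\otimes F_0+\sum_{t=0}^T|t\rangle\langle t|\otimes\sum_{\alpha=1}^s\theta_{t,\alpha}F_\alpha .$$
Here $K$ is real symmetric tridiagonal, $\theta_t\in\mathbb R^s$ and $\theta_0=0$. The operator $F_0$ is a sum of Hermitian operators on single units. Each $F_\alpha$ with $\alpha\ge1$ is a sum of Hermitian operators on single ports.

**Lemma 3.2.** *Walk Hamiltonians with the qubit list reduce to broadcast Hamiltonians with one signal whose units are pairs of qubits.*

*Proof.* Unit $i$ consists of data qubit $i$ and a port qubit with Pauli operators $X_i',Z_i'$. For a large parameter $\nu$, define on the ports
$$F(\sigma)=-\sum_i\bigl(X_i'+\nu(\sigma-2i+1)Z_i'\bigr).$$
Let $E_\sigma$ be its ground energy, and let $|\phi_\sigma\rangle$ be its ground state, chosen with nonnegative amplitudes. The operator $F(\sigma)-E_\sigma$ has gap at least 2.

The state $\phi_\sigma$ is a product state. Its $i$th factor is $|+\rangle$ if $\sigma=2i-1$. It is within $O(1/\nu)$ of $|0\rangle$ if $\sigma>2i-1$, and within $O(1/\nu)$ of $|1\rangle$ if $\sigma<2i-1$. With $W=\sum_i(X_i'X_i+Z_i'Z_i)$, it follows that
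$$\langle\phi_\sigma|W|\phi_\sigma\rangle=D_\sigma+O(n/\nu),\qquad \langle\phi_\sigma|\phi_{\sigma+1}\rangle=2^{-1/2}+O(n/\nu).$$
Choose $\nu$ so that these overlaps are at least $1/2$ and $\mu n/\nu$ is much smaller than $\varepsilon$.

Define a tridiagonal matrix by $K'_{tt'}=K_{tt'}/\langle\phi_{\sigma(t)}|\phi_{\sigma(t')}\rangle$ for $|t-t'|\le1$. Take
$$H_0=\sum_t|t\rangle\langle t|\otimes\bigl(F(\sigma(t))-E_{\sigma(t)}\bigr),\qquad V_0=K'\otimes I+I\otimes(\mu W+L).$$
The kernel of $H_0$ is spanned by the vectors $|t\rangle|\phi_{\sigma(t)}\rangle\otimes\psi$. The compression of $V_0$ to it is the walk Hamiltonian, up to an error $O(\mu n/\nu)$. So Lemma 2.1 applies with $V_1=0$.

Since $F(\sigma)=F(0)-\sigma\nu\sum_iZ_i'$, the operator $\Delta^2H_0+V_0$ is a broadcast Hamiltonian with the single signal $\theta_t=\sigma(t)$. The scalars $E_{\sigma(t)}$ go into the diagonal of its tridiagonal part. ∎

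**Lemma 3.3.** *Walk Hamiltonians with the qutrit list reduce to broadcast Hamiltonians with three signals whose units are single qutrits.*

*Proof.* Store data qubit $i$ in levels $0,1$ of qutrit $i$. Let $y_t=\lceil\sigma(t)/2\rceil$ and $z_t=\sigma(t)\bmod2$, and put $|v_t\rangle=|0\rangle+z_t|1\rangle$. Take
$$H_0=\sum_t|t\rangle\langle t|\otimes\sum_i\bigl(1+\nu(y_t-i)^2\bigr)|2\rangle\langle2|_i,$$
$$V_1=\sqrt\mu\sum_t|t\rangle\langle t|\otimes\sum_i\bigl(|2\rangle\langle v_t|_i+|v_t\rangle\langle2|_i\bigr).$$
The kernel of $H_0$ is the space of the walk Hamiltonian. The gap is at least 1, and $PV_1P=0$. On the kernel, the $i$th summand of $V_1$ excites qutrit $i$ alone. Hence
$$-PV_1H_0^+V_1P=-\mu\sum_t|t\rangle\langle t|\otimes\sum_i\frac{|v_t\rangle\langle v_t|_i}{1+\nu(y_t-i)^2}.$$

The terms with $i\ne y_t$ contribute $O(\mu n/\nu)$. The projector-like operator $|v_t\rangle\langle v_t|$ equals $I+X$ when $z_t=1$, and $(I+Z)/2$ when $z_t=0$. So, up to this error, the displayed operator is
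$$\mu\sum_t|t\rangle\langle t|\otimes(D_{\sigma(t)}-\chi_t),$$
where $\chi_t$ is $0$, $1$ or $1/2$ according as $\sigma(t)$ is zero, odd, or positive and even.

Take $V_0=(K+\mu\,\mathrm{diag}(\chi))\otimes I+I\otimes L$, with each one-qubit term of $L$ extended by zero to level 2. Choose $\nu$ large and apply Lemma 2.1. The dependence of $H_0$ and $V_1$ on $t$ is affine in $\theta_t=(y_t,y_t^2,z_t)$, so the result is a broadcast Hamiltonian with three signals. ∎

### 3.3 Low-Rank Ferromagnets

**Definition 3.3.** A *ferromagnet of rank $r$* on a collection of units is a Hamiltonian
$$\sum_jh_j-\sum_{\alpha=1}^r\Bigl(\sum_jc_{\alpha,j}\Bigr)^2,$$
where $h_j$ is Hermitian on unit $j$ and $c_{\alpha,j}$ is Hermitian on its port.

**Lemma 3.4.** *Broadcast Hamiltonians with $s$ signals reduce to ferromagnets of rank $s+1$ on the same units together with $T$ single-qubit units.*

*Proof.* Number the new qubits $1,\dots,T$ and let $\hat n_t=|1\rangle\langle1|_t$. Define
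$$w_t=(\theta_t-\theta_{t-1},\,\omega)\in\mathbb R^{s+1},$$
where $\omega$ is an integer with $\omega^2\ge1+\max_t\|\theta_t-\theta_{t-1}\|^2$. Then $w_u\cdot w_t\ge1$ for all $u,t$. Put
$$C_\alpha=\sum_tw_{t,\alpha}\hat n_t,\qquad f_t=\|w_t\|^2+2\sum_{u<t}w_u\cdot w_t .$$
Expanding the squares gives
$$H_0:=\sum_tf_t\hat n_t-\sum_{\alpha=1}^{s+1}C_\alpha^2=2\sum_{u<t}(w_u\cdot w_t)(1-\hat n_u)\,\hat n_t. \tag{2}$$
So $H_0\succeq0$ has gap at least 2. On the new qubits, its kernel is spanned by the states $|1^t0^{T-t}\rangle$, which we identify with $|t\rangle$.

On $|t\rangle$, the operator $C_\alpha$ takes the value $\theta_{t,\alpha}$ for $\alpha\le s$. The operator $X_t$ compresses to $|t\rangle\langle t-1|+|t-1\rangle\langle t|$, and $\hat n_t$ compresses to $\sum_{u\ge t}|u\rangle\langle u|$. Therefore
$$\hat K=K_{00}+\sum_{t=1}^T\bigl(K_{t-1,t}X_t+(K_{tt}-K_{t-1,t-1})\hat n_t\bigr)$$
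compresses to $K$.

Set $F_{s+1}=0$, and consider the ferromagnet
$$\Delta^2\sum_tf_t\hat n_t+\hat K+F_0-\sum_{\alpha=1}^{s+1}\Bigl(\Delta C_\alpha-\frac{F_\alpha}{2\Delta}\Bigr)^2 .$$
It equals $\Delta^2H_0+V_0-\sum_\alpha F_\alpha^2/(4\Delta^2)$, where $V_0=\hat K+F_0+\sum_\alpha C_\alpha F_\alpha$. The compression of $V_0$ is the broadcast Hamiltonian. For large $\Delta$ the last sum is negligible, and Lemma 2.1 finishes the proof. ∎

### 3.4 Embedding in a Connected Graph

A *host* for a collection of units is a graph with a connected vertex set $U$, the *core*, and one vertex outside $U$ for each particle of each unit. The two qubits of a pair must be adjacent. The port of unit $j$ must be adjacent to some core vertex $u(j)$.

A star is a host for single particles, and a subdivided star is a host for pairs.

**Lemma 3.5.** *A ferromagnet of rank $2(D-1)$ reduces to a Hamiltonian on any given host, with core particles of dimension $D$. The reduction is also polynomial in $N=|U|$.*

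*Proof.* For $\beta=1,\dots,D-1$, let $b_{\beta,j}=c_{2\beta-1,j}+\mathrm i\,c_{2\beta,j}$ and $b_\beta=\sum_jb_{\beta,j}$. Operators on different units commute, so the ferromagnet equals
$$\sum_jh_j'-\sum_\beta b_\beta^\dagger b_\beta,\qquad h_j'=h_j+\mathrm i\sum_\beta[c_{2\beta-1,j},c_{2\beta,j}].$$
Take $V_0=\sum_jh'_j$ and
$$H_0=\sum_{u\in U}\bigl(I-|0\rangle\langle0|_u\bigr)+J\sum_{uv\in E(U)}(I-\mathrm{SWAP}_{uv}),$$
$$V_1=\sqrt N\sum_{\beta,j}\bigl(|\beta\rangle\langle0|_{u(j)}\otimes b_{\beta,j}+\text{h.c.}\bigr).$$
Every term acts on a vertex or an edge of the host. The kernel of $H_0$ has the core in the state $|0\cdots0\rangle$. The gap is at least 1, and $PV_1P=0$.

On the kernel, $V_1$ creates one excitation in the core. On states with a single excitation of type $\beta$, the operator $H_0$ acts as $I+J\,\mathrm{Lap}$, where $\mathrm{Lap}$ is the Laplacian of the core. Hence
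$$H_{\rm eff}=\sum_jh_j'-\sum_{\beta,j,j'}N\bigl[(I+J\,\mathrm{Lap})^{-1}\bigr]_{u(j),u(j')}\,b_{\beta,j}^\dagger b_{\beta,j'} .$$
By (1), every entry of $N(I+J\,\mathrm{Lap})^{-1}$ is within $N^3/J$ of 1. Choose $J$ polynomially large and apply Lemma 2.1. ∎

**Lemma 3.6.** *Let $G$ be connected and $R\ge2$.*

1. *If $|V(G)|\ge R^2$, then $G$ contains a path on $R$ vertices or a host for $R$ single particles.*
2. *If $\tau(G)\ge R^2$, then $G$ contains a path on $R$ vertices or a host for $R$ pairs.*

*The subgraph can be found in polynomial time, and the core has at most $R^2$ vertices.*

*Proof.* For the first claim, take a rooted spanning tree. Suppose every root-to-leaf path has fewer than $R$ vertices. These paths cover the tree, so it has more than $R$ leaves. Choose $R$ leaves as ports, and let the core be the set of their proper ancestors.

For the second claim, take a depth-first search tree. Every edge of $G$ joins a vertex to one of its descendants. So the vertices that have children form a vertex cover, and hence a subtree with at least $R^2$ vertices. Apply the first argument to this subtree. Each port then has a child outside the subtree, which completes its pair. ∎

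*Proof of Theorem 3.1.* Map $x$ to a ZZXX instance using Theorem 2.1, and also to an instance on a path of qubits using Theorem 2.2. Let $\varepsilon$ be a small constant fraction of the promise gap of the ZZXX instance. Lemmas 3.1 to 3.4 turn that instance into a ferromagnet on $n+T$ units:

- If $d=2$, it has rank 2, and its units are qubits and pairs of qubits.
- If $d\ge3$, it has rank 4, and its units are qubits and qutrits.

Let $R$ be a polynomial that bounds both $n+T$ and the length of the path instance, and apply Lemma 3.6. If it returns a path, place the path instance on it. If it returns a host, apply Lemma 3.5 with $D=2$ or $D=3$, respectively.

Give the unused edges zero terms, pad all particles to dimension $d$, and rescale. The core has at most $R^2$ vertices, so the resulting gap is at least $1/\mathrm{poly}(|x|)$. ∎

Stars and subdivided stars are themselves hosts, so their hardness does not depend on Theorem 2.2.

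**Corollary 3.1.**

1. *Let $d\ge3$ and let $\mathcal G$ be closed under induced subgraphs. The local Hamiltonian problem on $\mathcal G$ is in P if the components of its graphs have bounded size, and is QMA-complete otherwise.*
2. *Let $d=2$ and let $\mathcal G$ be closed under subgraphs. The problem is QMA-complete if the components of its graphs have unbounded vertex cover number.*
3. *Unless $\mathrm{QMA}=\mathrm{BQP}$, the problem is not in FPQT when parameterized by vertex cover number for $d\ge3$, or by treedepth for $d=2$.*

*Proof.* For the first claim, components of bounded size can be diagonalized separately. Otherwise we use the fact that every sufficiently large connected graph contains a large induced path, star or clique [Die17, Section 9.4]. Then $\mathcal G$ contains all paths, all stars or all cliques, and is large.

For the second claim, suppose $\mathcal G$ does not contain all paths. Then the subtrees in the proof of Lemma 3.6 have bounded depth and unbounded size, and therefore unbounded degree. Each of their vertices has a child in the search tree. So $\mathcal G$ contains all subdivided stars. In either case $\mathcal G$ is wide.

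The third claim follows from hardness on stars and on subdivided stars. ∎

## 4 Weighted Local Hamiltonian on Every Connected Graph

**Theorem 4.1.** *For every $\ell$ there is a constant $q$ with the following property. Let $H$ be an $\ell$-local Hamiltonian on $n\ge\ell$ qubits with $M$ terms of norm at most 1. Let $G$ be a connected graph with at least $n+M$ vertices, and let $\varepsilon>0$.*

*In time polynomial in the input size and $1/\varepsilon$, we can compute a Hamiltonian $H'$ on $G$, with $q$ qubits per vertex and weight-preserving terms of polynomial norm, such that*
$$|\lambda_{k+3\ell+2}(H')-\lambda_k(H)|\le\varepsilon\qquad\text{for all }0\le k\le n .$$

We first construct a Hamiltonian on a star, and then move it onto $G$. All operators below preserve weight, and Lemma 2.1 is always applied within a fixed weight sector.

Write $H=\sum_mh_m$, where $h_m$ acts on distinct qubits $i_1(m),\dots,i_\ell(m)$. As in [BJL+22], we may discard the matrix entries of $h_m$ between strings of different weights. This does not change $\lambda_k(H)$.

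### 4.1 Pointer Particles on a Star

A *cell* is a register with a constant-size alphabet. The symbol 0 is stored as the all-zero string, and the other symbols as distinct strings of weight one. All other strings are excluded by padding.

The leaves of the star are $n$ *data cells* and $M$ *term cells*. The center consists of:

- *home cells* $c_0,\dots,c_\ell$;
- *reference spins* $r_0,\dots,r_\ell$;
- *mediators* $z_1,\dots,z_\ell$.

Each reference spin and each mediator has two states, both of weight one.

Cells can hold *tokens* of types $0,\dots,\ell$. A token carries a spin $\tfrac12$, so each type contributes two symbols.

- A data cell holds a bit or a token of any type $j\ge1$.
- For $j\ge1$, the cell $c_j$ holds a bit or a token of type $j$.
- A term cell, or $c_0$, holds 0 or a token of type 0.

A *star Hamiltonian* is a sum of terms that each act on the center and at most one leaf.

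**Lemma 4.1.** *The conclusion of Theorem 4.1 holds for a star Hamiltonian on these registers.*

*Proof.* We introduce three restrictions in turn, and then recover $H$.

*Step 1: one token of each type.* Let $N_j$ count the tokens of type $j$. For a cell $v$, let $S_{j,v}$ swap $r_j$ with the spin in $v$ when $v$ holds a token of type $j$, and let it be zero otherwise. Define
$$A_j=\frac{N_j+1}2+\sum_vS_{j,v}.$$

Fix the token positions. If the tokens of type $j$ have total spin $J\le N_j/2$, addition of angular momenta gives
$$\sum_vS_{j,v}\succeq N_j/2-(J+1)\ge-1 .$$
Thus $A_j\succeq1/2$ when $N_j\ge2$. Also $A_j=1/2$ when $N_j=0$, and $A_j=I+\mathrm{SWAP}$ when $N_j=1$.

The $A_j$ commute. So the star Hamiltonian $H_{\rm tok}=\sum_jA_j$ has gap at least $1/2$. In its kernel there is exactly one token of each type, and that token forms a singlet with its reference spin.

The tokens, reference spins and mediators have total weight $3\ell+2$. In the sector of weight $k+3\ell+2$, the bits therefore have weight $k$.

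*Step 2: correlating the tokens.* For $j\ge1$, let $o_j$ be the projector onto "$c_j$ holds no token". Define
$$x_j=\sum_ii\,[\text{data cell }i\text{ holds type }j],\qquad y_j=\sum_mi_j(m)\,[\text{term cell }m\text{ holds type }0].$$
Let $x_j^{(2)}$ and $y_j^{(2)}$ be the same sums with squared coefficients. On $\ker H_{\rm tok}$ they equal $x_j^2$ and $y_j^2$. On that space,
$$Q:=\sum_jo_j(x_j-y_j)^2=2\sum_jo_j\bigl(x_j^{(2)}+y_j^{(2)}\bigr)-\sum_j\bigl(o_j(x_j+y_j)\bigr)^2 .$$
The first sum on the right, with its factor 2, is a star Hamiltonian $Q^+$.

The second sum is generated by the mediators. Call their states $g$ and $e$, and define the star Hamiltonians
$$H_{\rm med}=\sum_j|e\rangle\langle e|_{z_j},\qquad V_{\rm med}=\sum_j\bigl(|e\rangle\langle g|+|g\rangle\langle e|\bigr)_{z_j}\,o_j(x_j+y_j).$$
With all mediators in state $g$, the second-order term $-V_{\rm med}H_{\rm med}^+V_{\rm med}$ equals $-\sum_j(o_j(x_j+y_j))^2$.

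The operator $Q$ has nonnegative integer eigenvalues. Its kernel consists of the following token configurations:

- the configuration $*$, with all tokens at home;
- the configurations $(m,A)$ for $A\subseteq\{1,\dots,\ell\}$, in which token 0 is in term cell $m$, each token $j\in A$ is in data cell $i_j(m)$, and the other tokens are at home.

Indeed, a token $j\ge1$ away from home has $x_j\ge1$, and it must satisfy $x_j=y_j$. The number of these configurations is $\Omega=1+M2^\ell$.

Read logical qubit $i$ from data cell $i$ if that cell holds a bit, and from $c_j$ if it holds token $j$. This identifies $\ker Q$ with $\mathbb C^\Omega\otimes(\mathbb C^2)^{\otimes n}$.

*Step 3: moving the tokens.* Let $v$ be a leaf that admits type $j$. Let $T_{j,v}$ exchange the contents of $c_j$ and $v$ when one holds token $j$ and the other holds no token, and let it be zero otherwise. The spin travels with the token, so $T_{j,v}$ preserves $\ker H_{\rm tok}$.

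On $\ker Q$, the sum $\sum_{j,v}T_{j,v}$ compresses to the adjacency matrix of a connected graph $\Gamma$, tensored with the identity on the logical qubits. The edges of $\Gamma$ join $*$ to each $(m,\varnothing)$, and $(m,A)$ to $(m,A\cup\{j\})$ for $j\notin A$.

The degree in $\Gamma$ is $M$ at $*$, is $\ell+1$ at $(m,\varnothing)$, and is $\ell$ elsewhere. It can therefore be read from the center. So the Laplacian of $\Gamma$ is the compression of a star Hamiltonian $H_{\rm hop}$. Its kernel is the uniform superposition of configurations, and its gap is at least $\Omega^{-2}$.

*Step 4: recovering $H$.* Let
$$V=\Omega\sum_m[\text{term cell }m\text{ holds type }0]\otimes h_m(c_1,\dots,c_\ell),$$
where $h_m$ acts on the bits in the home cells and is zero if any of these cells holds a token. On $\ker Q$, the $m$th summand is nonzero only in the configuration $(m,\{1,\dots,\ell\})$. There it acts as $\Omega h_m$ on the correct logical qubits. Its compression to the uniform superposition is $h_m$.

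The required star Hamiltonian is
$$\Delta_4^2H_{\rm tok}+\Delta_3^2H_{\rm med}+\Delta_3\Delta_2V_{\rm med}+\Delta_2^2Q^++\Delta_1^2H_{\rm hop}+V,$$
with $\Delta_1,\dots,\Delta_4$ chosen in that order. Four applications of Lemma 2.1 analyze it:

1. The first restricts it to $\ker H_{\rm tok}$.
2. The second removes the mediators and leaves $\Delta_2^2Q+\Delta_1^2H_{\rm hop}+V$.
3. The third restricts to $\ker Q$.
4. The fourth restricts to the uniform superposition and leaves $H$ on the weight-$k$ subspace.

None of the parameters depends on $k$. ∎

### 4.2 Delocalizing the Center

*Proof of Theorem 4.1.* Choose a connected subgraph of $G$ with $N=n+M$ vertices. Fix all qubits outside it to zero by padding. Place one leaf of the star at each of its vertices.

Let $\mathcal C$ be the state space of the center. It is orthogonal to the all-zero string, because the reference spins have positive weight. Give each vertex $u$ an additional register with state space $\mathbb C|0\cdots0\rangle\oplus\mathcal C$. Let $\eta_u$ be the projector onto $\mathcal C$ in this register, and put $\mathcal N=\sum_u\eta_u$. Each vertex now holds a constant number of qubits.

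Let $H_{\rm sym}=\sum_{uv\in E}(I-\mathrm{SWAP}_{uv})$, where the sum is over the edges of the subgraph and the swaps act on the additional registers. Its kernel is their symmetric subspace.

Its gap is at least $N^{-4}/2$, by a standard argument (compare [GKR26, Lemma 3.1]). If a unit vector $\psi$ is orthogonal to the symmetric subspace, its permutations average to zero. Some permutation therefore moves it by at least 1. Every permutation is a product of at most $N^2$ edge swaps, so some edge swap moves $\psi$ by at least $N^{-2}$. The corresponding term has expectation at least $N^{-4}/2$.

Fix an edge $uu'$ of the subgraph and put
$$H_{\rm one}=N(N-1)\eta_u\eta_{u'}-\mathcal N+I .$$
Its compression to the symmetric subspace is $\mathcal N(\mathcal N-1)-\mathcal N+I=(\mathcal N-I)^2$. This has gap 1. Its kernel consists of the states $N^{-1/2}\sum_v|\xi\text{ at }v\rangle$ with $\xi\in\mathcal C$, so it is a weight-preserving copy of the center.

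Assign each term $h$ of the star Hamiltonian to a leaf $v$, so that $h$ acts only on the center and $v$. Place $Nh$ at the vertex holding $v$, extended by zero to the empty state of the additional register. Its compression to the delocalized center is $h$.

If $V'$ is the sum of these terms, two applications of Lemma 2.1 show that
$$H'=\Delta_6^2H_{\rm sym}+\Delta_5^2H_{\rm one}+V'$$
has the required ground energies. ∎

**Corollary 4.1.** *For every $\ell$ there is a $q$ such that Weight-$k$ $\ell$-Local Hamiltonian reduces, under FPT reductions, to the weighted problem on any large class of graphs with $q$ qubits per vertex.*

*In particular, for a suitable constant $q$, the weighted problem on paths, on stars and on square lattices is W[1]-hard and QM[1]-hard. It is not in FPQT unless QETH is false.*

*Proof.* Apply Theorem 4.1 with $\varepsilon=(b-a)/3$ and rescale. The hardness statements for the unrestricted problem, with constant $\ell$ and inverse-polynomial gap, are proved in [BJL+22, Section 5]. ∎

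On a path, each term is a weight-preserving operator on at most $2q$ consecutive qubits. The Jordan–Wigner transform maps it to a number-conserving operator on the same $2q$ fermionic modes. So Corollary 4.1 also applies to $k$ fermions on a chain with interactions of bounded range.

## 5 Discussion

For local dimension at least three, only small connected components make a hereditary class of interaction graphs tractable, assuming $\mathrm{QMA}\ne\mathrm{BQP}$. Parameterizing by the particle number does not help on any large class. Efficient algorithms will have to exploit other features, such as the precision, a spectral gap, or the form of the interactions. The contrast between spin baths and free-fermion baths shows how much that form can matter.

The case we leave open is qubits on graphs of small vertex cover number. Our leaves must store a qubit while responding nonlinearly to a signal. A lone qubit that responds to a field is also polarized by it, which is why we use a third level or a second qubit. We suspect that the star of qubits is tractable, but we have no proof. If the qubit problem is in P for each fixed vertex cover number, then Corollary 3.1 gives a complete dichotomy for qubits on classes closed under subgraphs.

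Our reductions use coupling strengths that span a large polynomial range, and they do not preserve frustration-freeness. It would be interesting to know whether the star remains hard when all couplings are comparable, and to determine the complexity of quantum satisfiability on a star of qudits.
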